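# Pull-backs of Semidensities and Local Invariants of Surfaces in Odd Symplectic Supermanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khudaverdian constructed a pull-back $\mathcal K$ of semidensities from an odd symplectic supermanifold $E^{n.n}$ to non-degenerate surfaces of codimension $(1.1)$. He asked for invariant densities in the other codimensions and for a complete set of local invariants. We treat every codimension $(p.p)$. The pull-back extends to all $p$ up to homotopy, and it is canonical and transitive on $\Delta$-cohomology. For $2\le p\le n-1$ the semidensities themselves have no invariant pull-back of any order, linear or not. Even when a volume form is given, every invariant density of non-zero weight vanishes for $2\le p\le n-2$. If the volume form satisfies the master equation, $\mathcal K$ gives essentially the only invariant density of non-zero weight. For $p=1$ and an arbitrary volume form, all invariant densities are built from $\mathcal K$ and one odd function, and we list those of weight at most $1$ for $n\ge5$. The main tool is a theorem on extending canonical transformations from a surface to the ambient space.

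*Contents*

1. Introduction
2. $\Delta$-operator and non-degenerate surfaces
3. Pull-back of semidensities in arbitrary codimension
4. Local equivalence of surfaces
5. Invariant densities on surfaces
6. Discussion

Appendix 1. Darboux coordinates adjusted to a surface
Appendix 2. Operators invariant under the stabilizer of an odd coordinate
References

## 1. Introduction

A density of weight $\sigma$ on surfaces is an expression in the derivatives of a parametrization that acquires the $\sigma$-th power of the Berezinian when the parametrization changes. Its rank is the highest order of these derivatives. Densities of weight $1$ can be integrated, and those of weight $1/2$ are called semidensities.

In this paper we study invariant densities of arbitrary rank on non-degenerate surfaces in an odd symplectic supermanifold $E=E^{n.n}$. A surface $C$ is non-degenerate if the symplectic form restricts to a symplectic form on it. Its dimension is then $(m.m)$ and its codimension is $(p.p)$, where $m+p=n$.

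Odd symplectic supermanifolds with a volume form $d\mathbf v$ are the setting of the Batalin–Vilkovisky formalism [1, 11]. Semidensities on $E$ carry Khudaverdian's canonical operator $\Delta$ [5], and the master equation reads $\Delta\sqrt{d\mathbf v}=0$. The known results on non-degenerate surfaces are summarized in two statements.

**Statement 1** (see [6, 4]). *If $E$ has a volume form, surfaces of codimension $(1.1)$ carry an odd invariant semidensity of rank $2$.*

**Statement 2** (the Theorem of [5, Section 5]). *If $C$ is given by $y=\eta=0$, where $(y,\eta)$ is a conjugate pair of Darboux coordinates, then $\mathcal K(s)=\partial s/\partial\eta\,|_C$ is a well-defined map from semidensities on $E$ to semidensities on $C$. The semidensity of Statement 1 is a multiple of $\mathcal K(\sqrt{d\mathbf v})$.*

The paper [6] also contains a uniqueness result in rank at most $2$, and [8] revisits codimension $(1.1)$. From Statement 2, Khudaverdian obtained two densities of weight $1$:
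$$P_0=\mathcal K(\Delta\sqrt{d\mathbf v})^2,\qquad P_1=\mathcal K(\sqrt{d\mathbf v})\,\mathcal K(\Delta\sqrt{d\mathbf v}).\tag{1.1}$$
In the Discussion of [5] he proposed to extend the construction to all codimensions, expecting densities whose rank grows with $p$, and to find all local invariants. He also asked whether the Euler–Lagrange equations of $P_0$ and $P_1$ hold identically.

We address these questions. Put $s=\sqrt{d\mathbf v}$ and $\nu=\Delta s/s$. The odd function $\nu$ appears in [5] and is studied in [7, 2]. For $1\le p\le n-1$ our results are the following.

1. There is a pull-back in every codimension, canonical up to homotopy. For $p\ge2$ the homotopy cannot be removed (Theorem 1).
2. At a generic point, the germ of $(E,C,d\mathbf v)$ is determined up to isomorphism by the symplectic structure of $C$, the function $\nu|_C$ and, only when $p=1$, the semidensity $\mathcal K(s)$ (Theorem 2).
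3. For $2\le p\le n-2$, the only invariant densities are the functions $a+b\,\nu|_C$. For $2\le p=n-1$ there is one further series, of negative weights (Theorem 3). So the expected integral invariants in higher codimension do not exist.
4. Under the master equation, $\mathcal K(s)$ is the only invariant density of non-zero weight, up to a constant factor, in all ranks and codimensions (Theorem 4).
5. For $p=1$, every invariant density is a natural expression in $\mathcal K(s)$ and $\nu|_C$. We list all invariant semidensities for $n\ge4$ and all invariant densities of weight $1$ for $n\ge5$. For every $n$ we give a complete set of invariants at generic points (Theorem 5).
6. The Euler–Lagrange equations of $P_0$ and $P_1$ hold identically, while those of $\nu P_0$ do not (Proposition 1).

Several of our tools are known. The operators in Theorem 1 are BV fibre integrals, a special case of the operators that Ševera attaches to Lagrangian relations [13, 14]. Their behaviour under composition and under Hamiltonian flows belongs to that theory; we add that $C$ determines the relation up to such flows. Theorem 2 uses Moser's method [10], which was applied to solutions of the master equation, without a surface, in [11] and [5, Proposition 4]. The homogeneity argument in Appendix 2 is standard for natural operators [9]. For related results on invariant operators and on invariants of an odd bilinear form, see [3, 12].

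Section 2 fixes notation. Section 3 constructs the pull-back, Section 4 proves the extension theorem, and Section 5 deduces the results on densities. Section 6 states what remains open. Two technical arguments are placed in the appendices.

## 2. $\Delta$-operator and non-degenerate surfaces

In this section we collect the conventions and elementary facts used below.

As in [5], supermanifolds are smooth and have coefficients in an arbitrary finitely generated Grassmann algebra $\Lambda$, and points are $\Lambda$-points. The words "positive" and "sign" refer to the numerical part. Derivatives are left derivatives, and $|f|$ is the parity of $f$.

Near any point of $C$ there are Darboux coordinates
$$y_1,\dots,y_p,\ \eta_1,\dots,\eta_p,\qquad z=(x_1,\dots,x_m,\theta_1,\dots,\theta_m),$$
with $\{y_a,\eta_b\}=\delta_{ab}$ and $\{x_i,\theta_j\}=\delta_{ij}$, in which $C$ is given by $y=\eta=0$ (Appendix 1). We call them *adjusted* to $C$. Translations are canonical, so any point of $C$ can serve as the origin. We write $I$ for the ideal of $C$. The case $m=0$, where $C$ is a point, is allowed in Sections 2–4.

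The sign of $\mathcal K$ depends on orientations. We therefore assume that the manifolds underlying $E$ and $C$ are oriented, that $(y,x)$ and $x$ are positively oriented coordinates on them, and that all transformations preserve both orientations.

In Darboux coordinates we identify a density with its coefficient. By [5, Section 2], the operator
$$\Delta=\sum_a\partial_{y_a}\partial_{\eta_a}+\Delta_C,\qquad \Delta_C=\sum_i\partial_{x_i}\partial_{\theta_i},$$
acting on semidensities, is independent of the Darboux coordinates, and $\Delta^2=0$. An odd Hamiltonian $Q$ generates the even vector field
$$V_Q=-\{Q,\cdot\}=\sum_a\big(\partial_{\eta_a}Q\,\partial_{y_a}-\partial_{y_a}Q\,\partial_{\eta_a}\big)+\sum_i\big(\partial_{\theta_i}Q\,\partial_{x_i}-\partial_{x_i}Q\,\partial_{\theta_i}\big).$$
For odd $Q$ and $Q'$ we have $V_QQ'=-V_{Q'}Q$. The Lie derivative of a semidensity along $V_Q$ is [5, (2.16)]
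$$L_Qs=\Delta(Qs)+Q\,\Delta s=V_Qs+(\Delta Q)s.\tag{2.1}$$

We use three standard facts.

*Poincaré lemma.* Call a semidensity $g$ closed if $\Delta g=0$. For closed $g$ the coefficient
$$c(g)=\partial_{\theta_m}\cdots\partial_{\theta_1}\partial_{\eta_p}\cdots\partial_{\eta_1}g$$
is constant, and $g$ is locally of the form $\Delta r$ if and only if $c(g)=0$. This holds because the Fourier transform in the odd variables turns $\Delta$ into the de Rham differential. The constant $c(g)$ does not depend on the oriented Darboux coordinates [5, Section 3 and Corollary 1].

*Transport equations.* Let $V$ be an even vector field, and let $y$ be an even coordinate with $Vy$ invertible at the origin. The equation $Vu+hu=g$, with $u|_{y=0}$ prescribed, has a unique local solution, which depends smoothly on parameters. Indeed, expansion in the odd generators gives a triangular system of ordinary linear transport equations.

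*Flows.* If $Q_t\in I^2$ for $0\le t\le1$, then $V_{Q_t}$ vanishes on $C$. Its flow $F_t$ is therefore defined near the origin up to $t=1$. It is canonical, it is the identity on $C$, and $\frac{d}{dt}F_t^*=F_t^*L_{Q_t}$.

Below, $\beta$ denotes an arbitrary odd constant.

**Lemma 1.** *Let $T$ be a linear differential operator with constant coefficients on $\mathbb R^{q.q}$. It is a linear combination of $1$ and $\Delta$ in each of the following cases:*

a) *$T$ commutes with the linear point transformations of positive determinant;*

b) *$q\ge2$, and $T$ commutes with $V_Q$ for all $Q=\beta\theta_i\theta_j$ and all $Q=\sum a_{ij}x_i\theta_j$ with $\operatorname{tr}a=0$.*

*Proof.* We regard $T$ as an element of $S(U)\otimes\bigwedge(U^*)$, where $U=\mathbb R^q$. For $q\ge2$, the irreducible $SL(q)$-modules $S^jU$ and $\bigwedge^lU$ are isomorphic only for $(j,l)=(0,0),(1,1),(0,q)$. So $T$ is a combination of $1$, $\Delta$ and $\partial_{\theta_1}\cdots\partial_{\theta_q}$. The last operator commutes neither with dilations nor with $V_{\beta\theta_1\theta_2}=\beta(\theta_1\partial_{x_2}-\theta_2\partial_{x_1})$. For $q=1$, case a) follows from dilations alone. ∎

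## 3. Pull-back of semidensities in arbitrary codimension

In this section we construct a pull-back that depends on an auxiliary choice, and then determine its dependence on that choice.

**Definition.** A *thickening* of $C$ is a surface $W\supset C$, with the same underlying manifold, which is locally given by $y_1=\dots=y_p=0$ in some adjusted coordinates. In such coordinates we put
$$\mathcal K_W(s)=\partial_{\eta_p}\cdots\partial_{\eta_1}s\,\big|_{y=0}.\tag{3.1}$$

**Lemma 2.** *Formula (3.1) defines a semidensity on $C$ that depends only on $s$ and $W$. Moreover,*
$$\mathcal K_W\Delta=(-1)^p\Delta_C\,\mathcal K_W.\tag{3.2}$$

*Proof.* Let $(\tilde y,\tilde\eta,\tilde z)$ be other such coordinates. Since $\{\tilde y,\tilde z\}=0$ and $y,\tilde y$ generate the same ideal, the functions $\partial_{\eta_a}\tilde z=\{y_a,\tilde z\}$ vanish on $W$. Hence $\tilde z|_W$ depends only on $z$. In particular, the functions $z$ define a canonical projection $W\to C$.

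Formula (3.1) clearly behaves as a semidensity under canonical changes of $z$ alone, so we may assume $\tilde z=z$ on $W$. The Jacobi matrix is then block triangular on $W$, with diagonal blocks $M=\partial\tilde y/\partial y$, the identity, and $N=\partial\tilde\eta/\partial\eta$. The relations $\{\tilde y_a,\tilde\eta_b\}=\delta_{ab}$ give $MN^T=1$. Thus the square root of the Berezinian is $(\det N)^{-1}$. This is exactly the factor in the change of variables formula for the Berezin integral over $\eta$, which proves the first assertion.

For (3.2), note that the derivatives in (3.1) annihilate $\sum_a\partial_{y_a}\partial_{\eta_a}s$ and anticommute with $\Delta_C$. ∎

Let $\mathcal N$ be the nilpotent ideal generated by all odd functions, including odd constants. If $Q\in\mathcal N^3$, then $V_Q$ and $L_Q$ raise the $\mathcal N$-adic order by at least two. The time-one flow of $Q$ is then given by a finite exponential series. We call this flow *elementary* if $Q\in I^2\cap\mathcal N^3$.

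**Lemma 3.** *Thickenings of $C$ exist globally, and any two are related by a finite product of elementary transformations. For $p=1$ the thickening is unique.*

*Proof.* Let $W$ and $W'$ be thickenings. In coordinates where $W=\{y=0\}$, the surface $W'$ is a graph $y_a=f_a(z,\eta)$, with $f_a$ even and $f_a|_{\eta=0}=0$. In particular $f_a\in\mathcal N^2$. The ideal of $W'$ is closed under the bracket, so
$$\partial_{\eta_a}f_b+\partial_{\eta_b}f_a=\{f_a,f_b\}.\tag{3.3}$$
For $p=1$ we have $f=\eta\,\alpha(z)$. The right side of (3.3) then vanishes, so $f=0$.

In general, suppose that $W$ and $W'$ agree modulo $\mathcal N^{2j}$, that is, $f_a\in\mathcal N^{2j}$. The flow of $Q\in I^2\cap\mathcal N^{2j+1}$ takes $W$ to $W'$ modulo $\mathcal N^{2j+2}$ exactly when
$$\partial_{\eta_a}Q\,|_W\equiv f_a\pmod{\mathcal N^{2j+2}}.\tag{3.4}$$
The right side of (3.3) lies in $\mathcal N^{4j-1}\subset\mathcal N^{2j+1}$. It follows that
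$$Q=\sum_a\eta_a\int_0^1f_a(z,\tau\eta)\,d\tau$$
is a local solution of (3.4).

Since $Q|_C=0$, condition (3.4) determines $Q|_W$ modulo $\mathcal N^{2j+3}$. Local solutions can therefore be glued by a partition of unity. Induction on $j$ now takes $W$ to $W'$ in finitely many steps.

For existence, let $W_1,W_2$ be thickenings over open sets $U_1,U_2\subset C$. Over $U_1\cap U_2$, elementary transformations take $W_1$ to $W_2$. Multiply their Hamiltonians by a function equal to $0$ near $U_1\setminus U_2$ and to $1$ near $U_2\setminus U_1$. The image of $W_1$ under the modified transformations glues with $W_1$ and $W_2$ to a thickening over $U_1\cup U_2$. Applying this successively to a locally finite cover gives a global thickening. ∎

**Theorem 1.** *Let $C\subset E$ be a non-degenerate surface of codimension $(p.p)$, $p\ge1$.*

a) *For any two thickenings $W,W'$ there is a differential operator $H$ such that*
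$$\mathcal K_{W'}-\mathcal K_W=H\Delta+(-1)^p\Delta_CH.$$
*Hence the induced map from the $\Delta$-cohomology of $E$ to that of $C$ is canonical.*

b) *These maps in cohomology are transitive for non-degenerate surfaces $C\subset C'\subset E$.*

c) *Let $T$ be a linear differential operator from semidensities on $E$ to semidensities on $C$ that commutes with the local canonical transformations preserving $C$. If $p=1$, then $T$ is a linear combination of $\mathcal K$ and $\mathcal K\Delta$. If $p\ge2$, then $T=0$.*

For $p=1$, Lemmas 2 and 3 recover Statement 2.

*Proof.* a) By Lemma 3 we may assume that $W'=F(W)$, where $F$ is elementary with Hamiltonian $Q$. Then $\mathcal K_{W'}=\mathcal K_WF^*$. By (2.1),
$$F^*-1=\Delta h+h\Delta,\qquad h=Q\sum_{j\ge0}\frac{L_Q^j}{(j+1)!}.$$
Take $H=\mathcal K_Wh$ and use (3.2).

b) Let $W'$ be a thickening of $C'$ in $E$, and let $W$ be a thickening of $C$ in $C'$. The preimage $W''$ of $W$ under the projection $W'\to C'$ is a thickening of $C$ in $E$. Formula (3.1) gives $\mathcal K_{W''}=\mathcal K_W\mathcal K_{W'}$.

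c) We have $TL_Q=0$ for every $Q\in I^2$. The operator $L_{y_a\eta_a}$ multiplies $y^\alpha\eta^\gamma f(z)$ by $1+\alpha_a-\gamma_a$. So $T$ annihilates all these monomials except possibly $\eta_1\cdots\eta_pf(z)$. If $p\ge2$, it annihilates these as well, because
$$L_{\beta\eta_1\eta_2}\big(y_1\eta_1\eta_3\cdots\eta_pf\big)=\beta\,\eta_1\eta_2\cdots\eta_pf.$$
If $p=1$, we obtain $T=T'\mathcal K$, where $T'$ is a differential operator on $C$ commuting with local canonical transformations. It has constant coefficients, and Lemma 1a) applies. ∎

## 4. Local equivalence of surfaces

From now on $E$ carries a volume form $d\mathbf v=s^2$, where $s$ is an even positive semidensity. In this section we determine which canonical transformations of $C$ extend to $E$ so as to preserve the volume form. Everything is local near the origin.

Put $\nu=\Delta s/s$ and $\nu_C=\nu|_C$. In adjusted coordinates we also regard $\nu_C$ as a function on $E$ independent of $y$ and $\eta$. We call the germ $(E,C,s)$

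- *closed* if $\Delta s=0$;
- *transversal* if some $\partial_{\eta_a}\nu$ is invertible at the origin;
- *regular* if it is transversal and some $\partial_{\theta_i}\nu$ is also invertible at the origin.

Thus a germ is regular when the numerical part of $V_\nu$ is neither tangent nor symplectically orthogonal to $C$.

### 4.1 Two deformation lemmas

**Lemma 4.** *Suppose that $s_0$ and $s_1$ have the same function $\nu$, and that $s_0-s_1=(\Delta-\nu)r$ for an odd $r\in I^2$. Then $F^*s_1=s_0$ for a canonical transformation $F$ that is the identity on $C$.*

*Proof.* The semidensities $s_t=(1-t)s_0+ts_1$ are positive and satisfy $\Delta s_t=\nu s_t$. For $Q_t=r/s_t\in I^2$, formula (2.1) gives
$$L_{Q_t}s_t=(\Delta-\nu)r=-\dot s_t.$$
Hence $F_t^*s_t$ is constant along the flow. ∎

**Lemma 5.** *Let $\nu$ be any odd function such that some $\partial_{\eta_a}\nu$ is invertible at the origin. A canonical transformation that is the identity on $C$ brings $\nu$ to the form $\nu_C+\eta_1$ if $p\ge2$. If $p=1$, it brings $\nu$ to the form $\nu_C\pm\eta_1$, where the sign is that of $\partial_{\eta_1}\nu$.*

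*Proof.* If $p\ge2$, first rotate $y$ and $\eta$ to make $\partial_{\eta_1}\nu$ positive. Let $\nu_t$ be the linear interpolation from the desired form $\nu_0$ to $\nu_1=\nu$. Then $\dot\nu_t\in I$, and $V_{\nu_t}y_1=\partial_{\eta_1}\nu_t$ is invertible. Solve
$$V_{\nu_t}Q_t=\dot\nu_t,\qquad Q_t|_{y_1=0}=0.$$
Write $Q_t=y_1R_t$. On $C$ the equation becomes $R_t\,\partial_{\eta_1}\nu_t=0$. So $R_t\in I$ and $Q_t\in I^2$. Since $V_{Q_t}\nu_t=-\dot\nu_t$, the flow satisfies $F_t^*\nu_t=\nu_0$. ∎

We shall also apply Lemma 5 to the origin, viewed as a surface in $C$. It then says that an odd function on $C$ with some $\theta$-derivative invertible can be written as $\varepsilon+\theta_1$ if $m\ge2$, and as $\varepsilon\pm\theta_1$ if $m=1$. Here the odd constant $\varepsilon$ is its value at the origin.

### 4.2 Extension of canonical transformations

Let $p=1$ and put $k=\mathcal K(s)$. Applying $\mathcal K$ to $\Delta s=\nu s$ gives
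$$s\,\partial_\eta\nu\,|_C=\nu_Ck-\Delta_Ck.\tag{4.1}$$
So the germ is transversal exactly when $\Delta_Ck$ is invertible, and in that case $k$ determines the sign of $\partial_\eta\nu$.

**Theorem 2.** *Let $(E_0,C_0,s_0)$ and $(E_1,C_1,s_1)$ be germs with the same $m\ge0$ and $p\ge1$, and let $f:C_0\to C_1$ be a canonical isomorphism of germs. In each case below, the stated condition is necessary and sufficient for $f$ to extend to a canonical isomorphism $F:E_0\to E_1$ with $F^*s_1=s_0$.*

a) *For $p=1$, with both germs closed or both transversal: $f$ preserves $\mathcal K(s)$ and $\nu_C$.*

b) *For $p\ge2$, with both germs closed: $c(s_0)=c(s_1)$.*

c) *For $p\ge2$, with both germs regular: $f$ preserves $\nu_C$.*

*Proof.* Necessity follows from the invariance of $\mathcal K$, $\nu$ and $c$. For sufficiency, extend $f$ by the identity in $(y,\eta)$. This reduces us to $E_0=E_1$, $C_0=C_1$ and $f=\mathrm{id}$. In each case we write $g=s_0-s_1$, and $h$ denotes an arbitrary function of $z$.

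*Case a), closed germs.* Write $g=a(y,z)+\eta\,b(y,z)$. We have $b|_{y=0}=0$, and $\Delta g=0$ gives $\Delta_Ca=-\partial_yb$. Therefore $r=\eta\int_0^ya\,dy$ lies in $I^2$ and satisfies $\Delta r=g$. Lemma 4 applies.

*Case a), transversal germs.* By Lemma 5 and (4.1), we may assume that both germs have $\nu=\nu_C\pm\eta$ with the same sign. Put $D_C=\Delta_C-\nu_C$, so that $D_C^2=-L_{\nu_C}$. For $s=a(y,z)+\eta\,b(y,z)$ we compute
$$(\Delta-\nu)s=D_Ca+\partial_yb-\eta\,(D_Cb\pm a).$$
The equation $(\Delta-\nu)s=0$ thus gives
$$a=\mp D_Cb,\qquad \partial_yb=\mp L_{\nu_C}b,\qquad b|_{y=0}=\mathcal K(s).$$
By uniqueness for transport equations, $s_0=s_1$.

*Case b).* The Poincaré lemma gives $g=\Delta r_0$ with $r_0$ odd. Modulo $I^2$ we have
$$\Delta(y_1\eta_1h)\equiv h,\qquad \Delta(y_a^2\eta_ah)\equiv2y_ah,\qquad \Delta(y_b\eta_b\eta_ah)\equiv\eta_ah\quad(b\ne a).$$
The last relation is available because $p\ge2$. Hence there is an even $u$ with $\Delta u\equiv r_0$ modulo $I^2$. Apply Lemma 4 with $r=r_0-\Delta u$.

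*Case c).* By Lemma 5, we may assume that both germs have $\nu=\nu_C+\eta_1$. The operator $D=\Delta-\nu$ satisfies
$$D^2=-L_\nu,\qquad L_\nu=\partial_{y_1}+L_{\nu_C},\qquad D\,\partial_{\eta_1}+\partial_{\eta_1}D=-1.$$
Since $Dg=0$, the odd semidensity $r_0=-\partial_{\eta_1}g$ satisfies $Dr_0=g$ and $L_\nu r_0=0$. We shall correct it by a term $Du$ with $L_\nu u=0$.

Such a $u$ can be prescribed arbitrarily on the hypersurface $Y=\{y_1=0\}$. Eliminating $\partial_{y_1}u=-L_{\nu_C}u$, we find on $Y$
$$Du=\sum_{a\ge2}\partial_{y_a}\partial_{\eta_a}u+(\Delta_C-\nu_C)u-\eta_1u-\partial_{\eta_1}L_{\nu_C}u.$$
Let $J$ be the ideal of $C$ in $Y$, and let $w$ be any of the coordinates $y_a,\eta_a$ with $a\ge2$. Modulo $J^2$, the map $u|_Y\mapsto Du|_Y$ acts as follows:
$$y_2\eta_2h\mapsto h,\qquad y_2\eta_2\eta_1h\mapsto\eta_1h,\qquad \eta_1w\,h\mapsto-w\,L_{\nu_C}h.$$
By regularity some $V_{\nu_C}x_i$ is invertible, so $L_{\nu_C}$ is surjective on germs. Every class modulo $J^2$ is therefore attained.

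Choose an even $u$ with $L_\nu u=0$ such that $r=r_0-Du$ satisfies $r|_Y\in J^2$. Then $Dr=g$ and $L_\nu r=0$. The latter equation shows that $\partial_{y_1}r=-L_{\nu_C}r$ vanishes on $C$. Hence $r\in I^2$, and Lemma 4 applies. ∎

**Corollary 1.** *Suppose $E$ is connected and the master equation holds. Then all non-degenerate surfaces of a given codimension $(p.p)$, $p\ge2$, are locally equivalent under canonical transformations preserving the volume form.*

## 5. Invariant densities on surfaces

In this section we apply Theorem 2 to invariant densities. Throughout, $m\ge1$ and $p\ge1$ are fixed.

**Definition.** An *invariant density of weight $\sigma\in\mathbb R$* is a smooth function $A$ of a finite jet of $s$ at a point of $C$, written in adjusted coordinates, such that $A(s)\,(Dz)^\sigma$ is independent of those coordinates. Here $Dz$ is the coordinate volume form on $C$. If we consider only closed $s$, we speak of an invariant density *under the master equation*.

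Any invariant formula in the derivatives of a parametrization and of the volume form gives such an $A$, by taking $z$ as the parameters. We impose no bound on the rank, and $A$ need not be polynomial.

A smooth function on the jet space is determined by its values at the $\Lambda$-points over a dense open subset of the underlying manifold. Regular jets form such a subset, since the numerical parts of $\partial_{\eta_1}\Delta s$ and $\partial_{\theta_1}\Delta s$ are non-zero linear functions of the jet. We also use the dilations
$$S_i^\lambda:\quad x_i\mapsto\lambda x_i,\quad\theta_i\mapsto\lambda^{-1}\theta_i\qquad(\lambda>0),$$
which multiply $(Dz)^\sigma$ by $\lambda^{2\sigma}$.

### 5.1 Codimension $(p.p)$ with $p\ge2$

**Theorem 3.** *Let $p\ge2$.*

a) *If $m\ge2$, every invariant density of weight $\sigma\ne0$ vanishes. Those of weight $0$ are $a+b\,\nu_C$, with constant $a,b$.*

b) *If $m=1$, the invariant densities are exactly $(a+b\,\nu_C)(\partial_\theta\nu_C)^j$, $j=0,1,2,\dots$, of weight $-j/2$.*

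*In particular, there is no non-zero invariant density of positive weight.*

*Proof.* a) Consider a regular germ. By Lemma 5 we may choose $z$ so that $\nu_C=\varepsilon+\theta_1$. By Theorem 2c), the identity of $C$ extends to an isomorphism with the regular germ
$$s_\varepsilon=1+y_2\eta_2(\varepsilon+\theta_1+\eta_1),\qquad\text{for which }\nu=\varepsilon+\theta_1+\eta_1.$$
Hence $A(s)(0)=A(s_\varepsilon)(0)$. This is a function of the single odd variable $\varepsilon$, so it equals $a+b\varepsilon$.

The dilation $S_2^\lambda$ preserves $\nu_C$. By Theorem 2c) it extends to an automorphism of the germ, so $A(s)(0)=\lambda^{2\sigma}A(s)(0)$. This proves the claim on regular jets, and therefore on all jets.

b) Canonical transformations in dimension $(1.1)$ have the form $\tilde x=f(x)$, $\tilde\theta=\theta/f'(x)+\alpha(x)$; see [4, (3.17)]. Thus $\partial_\theta\nu_C$ is a density of weight $-1/2$.

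The first argument in a), applied with $\nu_C=\varepsilon\pm\theta$, shows that on regular jets
$$A=(a_\pm+b_\pm\nu_C)\,(\pm\partial_\theta\nu_C)^{-2\sigma},$$
where $\pm$ is the sign of $\partial_\theta\nu_C$. Evaluate this on $s=1+y_2\eta_2(\varepsilon+t\theta+\eta_1)$. If $A\ne0$, smoothness at $t=0$ forces $j=-2\sigma$ to be a non-negative integer, with $a_-=(-1)^ja_+$ and $b_-=(-1)^jb_+$. ∎

**Remark.** At regular points, the vanishing in a) uses only automorphisms of the given germ. It therefore holds for any invariant construction on germs, without assuming finite rank or continuous dependence on $s$.

### 5.2 Volume forms satisfying the master equation

**Theorem 4.** *Under the master equation, the non-zero invariant densities are exactly those of the form*

- *$a(c(s))$, of weight $0$, for any $p\ge1$;*
- *$\mathcal K(s)\,b(c(s))$, of weight $1/2$, for $p=1$.*

*Here $a$ and $b$ are non-zero smooth functions of the constant $c(s)$.*

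*Proof.* These expressions are invariant, so it remains to show that there are no others.

Let $p\ge2$. By Theorem 2b), the germ is determined up to isomorphism by $c(s)$, and $S_1^\lambda$ extends to an automorphism of it. Hence $A(s)(0)$ is a function of $c(s)$, and it vanishes unless $\sigma=0$.

Let $p=1$. The odd semidensity $k=\mathcal K(s)$ is closed, and $c(k)=c(s)$. By Theorem 2a), $A(s)=A(1+\eta k)$. Denote this density by $B(k)$. The operator $B$ commutes with canonical transformations of $C$.

Suppose that some $\partial_{\theta_i}k$ is invertible at the origin. We claim that, in suitable Darboux coordinates centred there, $k$ equals
$$k_{\varepsilon,c}=\begin{cases}(\varepsilon+\theta_1)(1+\theta_2\cdots\theta_m\,c),&m\ge2,\\ \varepsilon+\theta_1c,&m=1.\end{cases}$$
Apply Lemma 5 to the coefficient of $k$, regarded as a function. After the change of coordinates, $k=(\varepsilon\pm\theta_1)\rho$ with $\rho$ positive. Since $(\varepsilon\pm\theta_1)^2=0$, we may take $\rho$ independent of $\theta_1$.

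The equation $\Delta_Ck=0$ now says that $\rho$ is independent of $x_1$ and is a closed semidensity in the remaining variables. For $m=1$ this proves the claim, after renaming the constants. For $m\ge2$, Theorem 2, applied to a point in the space of the remaining variables, brings $\rho$ to $1+\theta_2\cdots\theta_mc$.

Write $B(k_{\varepsilon,c})(0)=a(c)+\varepsilon\,b(c)$, with smooth $a$ and $b$. The dilation $S_1^\lambda$ pulls $k_{\varepsilon,c}$ back to $k_{\lambda\varepsilon,c}$, so
$$a(c)+\lambda\varepsilon\,b(c)=\lambda^{2\sigma}\big(a(c)+\varepsilon\,b(c)\big).$$
Thus $a=0$ unless $\sigma=0$, and $b=0$ unless $\sigma=1/2$. Since $k_{\varepsilon,c}(0)=\varepsilon$, the theorem holds for such $k$. For an arbitrary closed $k$, apply this to $k+t\theta_1$ and let $t\to0$. ∎

### 5.3 Codimension $(1.1)$

Let $p=1$, and let the volume form be arbitrary. In this subsection we write $k=\mathcal K(s)$ and $\nu=\nu_C$. We introduce the invariant semidensities
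$$k_{j,i}=L_\nu^{\,j}\,\Delta_C^{\,i}\,k,\qquad j\ge0,\quad i\in\{0,1\}.$$
Where $\ell=\Delta_Ck$ is invertible, we also have the invariant functions
$$\mu=k/\ell,\qquad \varphi_j=V_\mu^{\,j}\,\nu,\qquad u_j=\Delta_C(\varphi_j\ell)/\ell\qquad(0\le j<m).$$
The functions $\mu$ and $\varphi_j$ are odd, and the $u_j$ are even.

**Theorem 5.** *Let $p=1$ and $n\ge2$.*

a) *The invariant densities are exactly the expressions $B(k,\nu)$, where $B$ is a smooth function of finite jets of an odd semidensity and an odd function on $C$, and $B$ commutes with canonical transformations of $C$.*

b) *If $n\ge3$, a non-zero invariant density has weight in $\{0,\frac12,1,\frac32,\dots\}$. The invariant densities of weight at most $1$ are the linear combinations, with constant coefficients, of the following:*

| weight | range | densities |
|---|---|---|
| $0$ | $n\ge3$ | $1,\ \ \nu$ |
| $1/2$ | $n\ge4$ | $k_{j,i},\ \ \nu\,k_{j,i}$ |
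| $1$ | $n\ge5$ | $k_{j,i}\,k_{j',i'},\ \ \nu\,k_{j,i}\,k_{j',i'}$ |

c) *On a dense open set of jets, $\zeta=(u_0,\dots,u_{m-1},\varphi_0,\dots,\varphi_{m-1})$ is a coordinate system on $C$. Two germs $(E,C,s)$ in this set are isomorphic if and only if the following data agree:*

- *the value of $\zeta$ at the base point;*
- *the functions $\{\zeta^\alpha,\zeta^\gamma\}$, $\mu$ and $\ell^2/D\zeta$, expressed through $\zeta$;*
- *the signs of $\ell$ and of $\det(\partial u/\partial x)$.*

*Proof.* a) Any pair $(k,\nu)$ arises from the semidensity $1+\eta k+y\eta\nu$. Given $A$, define
$$B(k,\nu)=A(1+\eta k+y\eta\nu).$$
By Theorem 2a) and (4.1), we have $A(s)=B(k,\nu)$ on transversal jets, and hence on all jets. Canonical transformations of $C$ extend to $E$, so $B$ commutes with them. The converse is clear.

b) Here $m=n-1\ge2$. By Lemma 5 and density, $B$ is determined by its values for $\nu=\varepsilon+\theta_1$. For this $\nu$ we have $L_\nu=\partial_{x_1}$ and
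$$B(k,\varepsilon+\theta_1)=\Phi^0(k)+(\varepsilon+\theta_1)\,\Phi^1(k),$$
where $\Phi^0$ and $\Phi^1$ depend only on the jet of $k$. Since $\varepsilon$ is arbitrary, both operators commute with the canonical transformations preserving $\theta_1$. Lemma 6 in Appendix 2 gives the result.

c) The functions $\zeta$ are coordinates when the numerical parts of $\det(\partial u/\partial x)$ and $\det(\partial\varphi/\partial\theta)$ are non-zero. These are rational functions of the jets, so one example suffices. Take
$$k=e^{x_1}\theta_1,\qquad \nu=\sum_{l=1}^m a_l\theta_l,\qquad a_1=e^{x_1},\quad a_l=e^{lx_1+x_l}\ \ (l\ge2).$$
Then $\mu=\theta_1$, and
$$\varphi_j=\sum_l l^{\,j}a_l\theta_l,\qquad u_j=2a_1+\sum_{l\ge2}l^{\,j}a_l.$$
The functions $a_1,\dots,a_m$ have non-zero Jacobian, so both determinants are non-zero multiples of a Vandermonde determinant.

The listed data are clearly invariant. If they agree for two germs, the map that matches their coordinates $\zeta$ is canonical and preserves orientation. It also preserves $\nu=\varphi_0$, $\ell$ and $k=\mu\ell$. By Theorem 2a) it extends to an isomorphism of the germs. ∎

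### 5.4 Euler–Lagrange equations

By (3.2), the densities (1.1) are $P_0=(\Delta_Ck)^2$ and $P_1=-k\,\Delta_Ck$.

**Proposition 1.** *The Euler–Lagrange equations of $\int_CP_0$ and $\int_CP_1$ hold for every surface and every volume form. Those of $\int_C\nu_CP_0$ fail on every surface that has a transversal point.*

*Proof.* Up to reparametrization, a variation of $C$ supported in a chart is generated by a Hamiltonian $Q=y\,\alpha(z)+\eta\,a(z)$, with $\alpha$ and $a$ compactly supported. By invariance, we may instead keep $C$ fixed and put $\delta s=L_Qs$. The symplectic structure of $C$ is then unchanged, and $\delta k$ has compact support.

Integration by parts gives $\int(\Delta_Cf)\,g=(-1)^{|f|}\int f\,\Delta_Cg$. Since $k$ and $\delta k$ are odd,
$$\delta\!\int P_0=-2\int\delta k\,\Delta_C^2k=0,\qquad \delta\!\int P_1=-\int\delta k\,\Delta_Ck+\int(\Delta_Ck)\,\delta k=0.$$

For $Q=y\alpha$, formulas (2.1) and (3.2) give $\delta k=0$, while $\delta\nu_C=-\alpha\,\partial_\eta\nu|_C$. Hence
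$$\delta\!\int\nu_CP_0=-\int\alpha\,(\partial_\eta\nu)|_C\,(\Delta_Ck)^2.$$
Near a transversal point the factor multiplying $\alpha$ is invertible, by (4.1). So this variation is non-zero for a suitable $\alpha$. ∎

## 6. Discussion

Codimension $(1.1)$ is special because it has only one odd normal coordinate. As soon as there are two, the Hamiltonian $\beta\eta_1\eta_2$ fixes the surface and moves its thickening. This is why the pull-back becomes canonical only in cohomology. Theorem 2 shows that a generic volume form, or one satisfying the master equation, does not restore it.

For $p\ge2$, and for all $p$ under the master equation, our lists of invariant densities are complete. For $p=1$ and an arbitrary volume form, parts a) and c) of Theorem 5 hold in every dimension. We have not listed the everywhere defined densities of weight greater than $1$, nor those in the small dimensions excluded in part b).

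Some restriction on $n$ in part b) is necessary. On a surface of dimension $(2.2)$, the expression $(\partial_{\theta_2}\partial_{\theta_1}v)\,\Delta_Cv$ is an invariant semidensity for every even semidensity $v$. Indeed, by (2.1), a Hamiltonian vanishing to second order at a point changes the first factor there by a multiple of $\Delta_Cv$, and $(\Delta_Cv)^2=0$. Taking $v=\nu_Ck$ gives, for $n=3$, an invariant semidensity that is quadratic in $k$.

We also leave open the equivalence problem for the non-generic germs not covered by Theorem 2, and the case of degenerate surfaces.

## Appendix 1. Darboux coordinates adjusted to a surface

We follow Weinstein's argument [15]. Choose Darboux coordinates on $C$, which exist by [5, Appendix 2].

The symplectic complement of $TC$ has a local frame whose Gram matrix $G$ differs from the standard one, $G_0$, by a matrix with nilpotent entries. Change the frame by $(G_0^{-1}G)^{-1/2}$, which is a finite binomial series. The Gram matrix becomes $G_0$.

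Now choose coordinates $(y,\eta,z)$ on $E$ such that $C=\{y=\eta=0\}$, the functions $z$ restrict to the chosen coordinates on $C$, and $\partial_y,\partial_\eta$ give the chosen frame along $C$. Let $\Omega_0$ be the standard form in these coordinates, and let $\Omega$ be the symplectic form of $E$. The closed form $\Omega-\Omega_0$ has coefficients in $I$. The homotopy formula for $(y,\eta)\mapsto(\tau y,\tau\eta)$ gives $\Omega-\Omega_0=d\alpha$, where $\alpha$ has coefficients in $I^2$.

The forms $\Omega_t=\Omega_0+t\,d\alpha$ are non-degenerate near the origin. The vector fields defined by $\iota_{X_t}\Omega_t=-\alpha$ vanish on $C$. Their time-one flow fixes $C$ and pulls $\Omega$ back to $\Omega_0$, which gives adjusted coordinates.

## Appendix 2. Operators invariant under the stabilizer of an odd coordinate

**Lemma 6.** *Let $m\ge2$. Let $\Phi$ map odd semidensities $k$ on $\mathbb R^{m.m}$ to densities of weight $\sigma$, its value at each point being a fixed smooth function of a finite jet of $k$. Suppose that $\Phi$ commutes with the local canonical transformations preserving $\theta_1$.*

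*Then $\Phi=0$ unless $2\sigma$ is a non-negative integer. If $\sigma\in\{0,\frac12,1\}$ and $m>2\sigma+1$, then $\Phi$ is a linear combination of products of $2\sigma$ factors of the form $\partial_{x_1}^{\,j}\Delta^ik$.*

*Proof.*

**1. Homogeneity.** The dilation $S_m^\lambda$ multiplies the jet coordinate $\partial_x^\alpha\partial_\theta^\gamma k(0)$ by $\lambda^{1+\alpha_m-\gamma_m}$. All these exponents are non-negative. Hence the left side of
$$\Phi\big((S_m^\lambda)^*k\big)(0)=\lambda^{2\sigma}\,\Phi(k)(0)$$
extends smoothly to $\lambda=0$. So $\Phi=0$ unless $2\sigma$ is a non-negative integer.

Differentiating $2\sigma$ times at $\lambda=0$ shows that $\Phi$ is polynomial in the coordinates with positive exponent, with coefficients smooth in the others. Let $Z$ be the subspace where all coordinates with positive exponent vanish. It consists of the jets of semidensities $k^0=\theta_mg$, with $g$ independent of $x_m$.

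**2. The degree is at most $2\sigma$.** Assume $m-1>2\sigma$. For $i<m$, the Hamiltonian $\beta\theta_i\theta_m$ generates the linear transformation
$$x_i\mapsto x_i-\beta\theta_m,\qquad x_m\mapsto x_m+\beta\theta_i.$$
It has Berezinian $1$ and preserves $\theta_1$. Both it and $S_m^\lambda$ fix every $k^0\in Z$.

Let $T$ be the $d$-th differential of $\Phi(\cdot)(0)$ at $k^0$. Evaluate it on
$$k_a=\exp\Big(\sum_i(\xi_{ai}x_i+\theta_i\pi_{ai})\Big)\kappa_a,\qquad a=1,\dots,d,$$
where the $\xi_{ai}$ are even parameters and the $\pi_{ai},\kappa_a$ are odd parameters. The result is $\widehat T(\xi,\pi)\,\kappa_1\cdots\kappa_d$, and the polynomial $\widehat T$, the symbol, determines $T$.

Equivariance under $S_m^\lambda$ says that every monomial of $\widehat T$ satisfies
$$\deg_{\pi_{1m},\dots,\pi_{dm}}=d-2\sigma+\deg_{\xi_{1m},\dots,\xi_{dm}}.\tag{A.1}$$
Invariance under the other transformations gives
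$$\sum_a\Big(\xi_{ai}\frac{\partial}{\partial\pi_{am}}-\xi_{am}\frac{\partial}{\partial\pi_{ai}}\Big)\widehat T=0\qquad(i<m).\tag{A.2}$$

Suppose $\widehat T\ne0$, and let $\widehat T_0$ be its part of lowest degree in $\xi_{1m},\dots,\xi_{dm}$. By (A.2), $\widehat T_0$ is annihilated by the $m-1$ derivations $\sum_a\xi_{ai}\,\partial/\partial\pi_{am}$. For generic $\xi$, these span a space of dimension $\min(d,m-1)$. So the degree of $\widehat T_0$ in the $d$ odd variables $\pi_{am}$ is at most $d-\min(d,m-1)$.

Together with (A.1), this gives $\min(d,m-1)\le2\sigma$, and hence $d\le2\sigma$. Thus all derivatives of $\Phi$ of order greater than $2\sigma$ vanish along $Z$. By Step 1, $\Phi$ is a polynomial of degree at most $2\sigma$.

**3. Dependence on the remaining variables.** Each homogeneous component of $\Phi$ is equivariant. Take the component of degree $d\le2\sigma\le2$, polarize it, and expand it in the derivatives with respect to $x_1$ and $\theta_1$. The coefficients are $d$-linear operators $R$ with constant coefficients in the remaining $q=m-1$ pairs of variables. They commute with all canonical transformations of those variables. We extend them $\Lambda$-linearly to arguments of either parity, and write $\Delta'$ for the $\Delta$-operator in those variables.

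If $d=0$, dilations show that $R=0$ unless $\sigma=0$.

If $d=1$, then $q\ge2$, and $R$ is a combination of $1$ and $\Delta'$ by Lemma 1b). Dilations show that $R=0$ unless $\sigma=1/2$.

If $d=2$, then $\sigma=1$ and $q\ge3$. We claim that $R(f,g)$ is a combination of
$$fg,\qquad f\,\Delta'g,\qquad(\Delta'f)\,g,\qquad(\Delta'f)\,\Delta'g.$$
These four operators are equivariant, so we may subtract them freely.

The Hamiltonians in Lemma 1b) are closed, so they preserve the semidensity $1$. Hence $R(1,\cdot)$ is a combination of $1$ and $\Delta'$. Subtracting multiples of the first two operators, we may assume $R(1,\cdot)=0$. Since $L_Q1=\Delta'Q$, equivariance then gives $R(f,\cdot)=0$ for every exact $f$.

Put $e=x_2\theta_2$. Then
$$L_Qe=\Delta'(Qe)+Q.\tag{A.3}$$
It follows that $R(e,\cdot)$ commutes with $V_Q$ whenever $Q$ is exact. As $q\ge3$, the Poincaré lemma shows that the Hamiltonians of translations and those in Lemma 1b) are exact. So $R(e,\cdot)$ is also a combination of $1$ and $\Delta'$.

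Subtracting multiples of the last two operators, we may assume in addition that $R(e,\cdot)=0$. Now (A.3) gives $R(Q,\cdot)=0$ for every $Q$, so $R=0$. This proves the claim.

**4. Derivatives with respect to $\theta_1$.** By Step 3, only the degree $d=2\sigma$ occurs. Since $\Delta'=\Delta-\partial_{x_1}\partial_{\theta_1}$, the symbol $\widehat T$ of $\Phi$ is a polynomial in
$$\xi_{a1},\qquad\pi_{a1},\qquad\delta_a=\sum_i\xi_{ai}\pi_{ai}.$$
The derivation in (A.2) annihilates every $\delta_a$. For $i=1$ we therefore obtain
$$\sum_a\xi_{am}\,\frac{\partial\widehat T}{\partial\pi_{a1}}=0,$$
where the derivatives are taken with the $\delta_a$ fixed.

The elements $\xi_{a1},\pi_{a1},\delta_a,\xi_{am}$ generate a free supercommutative algebra, and our expression for $\widehat T$ does not contain the generators $\xi_{am}$. Hence every $\partial\widehat T/\partial\pi_{a1}$ vanishes. So $\widehat T$ is a polynomial in the $\xi_{a1}$ and $\delta_a$ alone, which is the assertion. ∎
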